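\documentclass[a4paper]{amsart}
\usepackage{amssymb}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\numberwithin{equation}{section}
\def\A{\mathcal A}
\def\M{\mathcal M}
\def\D{\mathcal D}
\def\J{\mathcal J}
\def\LL{\mathcal L}
\def\FF{\mathcal F}
\def\YY{\mathcal Y}
\def\ii{\mathrm i}
\def\ep{\varepsilon}
\def\vp{\varphi}
\def\Ma{\mathrm{Ma}}
\def\re{\operatorname{Re}}
\def\av#1{\langle #1\rangle}

\begin{document}

\title[Stationary gas flows on networks]
{Stability and instability of stationary solutions for the Euler equations with friction on networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the barotropic Euler equations with friction on a network, with energy preserving junctions, constant boundary data and no feedback. On acyclic networks every subsonic stationary flow without stagnant pipes is exponentially stable. In contrast, every graph with a cycle carries nonlinearly unstable stationary flows with arbitrarily small Mach number. We also give a stability condition which does not depend on the graph. For an isothermal gas with a uniform friction coefficient it reads $(\max\Ma)^7<\min\Ma$, and the exponent $7$ is optimal.
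\end{abstract}
\maketitle

\section{Introduction}

The subject of this paper is the quasilinear hyperbolic system
\begin{equation}\label{is}
\left\{\begin{array}{ll}
\partial_t(A\rho)+\partial_xq=0, & q=A\rho v,\\[1mm]
\partial_tv+\partial_xh=-F(x,\rho,v),\qquad & h=\frac12v^2+\Pi(\rho)+z(x),
\end{array}\right.
\end{equation}
set on the arcs of a finite network.

The system describes gas in pipelines. Here $\rho$ is the density, $v$ the velocity, $A$ the cross section, $z$ the gravitational potential, $q$ the mass flux and $h$ the total enthalpy. The pressure law $p$ enters through the sound speed $c=\sqrt{p'(\rho)}$ and $\Pi'(\rho)=c^2/\rho$, and $\Ma=|v|/c$ is the Mach number. The usual friction law is $F=\theta|v|v$. For $p=g\rho^2/2$ one obtains the Saint-Venant equations for canals. At the junctions we impose the balance of mass and the continuity of $h$, so that no energy is produced there \cite{LS,Re,EG}. See \cite{GH} for a survey.

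Pipelines are planned by computing stationary flows, whose existence has been studied also in the presence of cycles \cite{GHHL}. These flows are commonly regarded as stable because friction dissipates energy; see for instance \cite[Section 6]{Ba}, where stability is proved for a simplified, discretized model. However, a stationary flow is sustained from outside, and the energy of a perturbation has no monotonicity. To our knowledge it has remained open whether the subsonic stationary solutions of \eqref{is} on a network are stable.

Exponential decay on general networks is known for linear damped waves \cite{EK}. For \eqref{is}, the relative energy estimates of \cite{EG} assume the existence of smooth solutions and grow exponentially in time. Most results on nonlinear stability concern boundary feedback. They cover one pipe with arbitrary friction and slope \cite{HS}, fan-shaped gas networks \cite{GDL}, and trees of canals controlled at the terminal nodes \cite{HHS}; the papers \cite{HS,HHS} are the closest to our result on acyclic networks. The recent works \cite{OS} and \cite{GHSZ} treat, respectively, one frictionless nozzle and two short pipes joined by a compressor. A network with a cycle is stabilized in \cite{GW} by controllers at the nodes. In \cite{GHW}, a linear example which cannot be stabilized on a long interval is extended to a graph with a cycle.

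Here we answer the question for flows without stagnant pipes; the precise statement is Theorem \ref{main}. If the network is acyclic, every subsonic stationary solution is exponentially stable in $H^2$, whatever the lengths, slopes and Mach numbers. This property characterizes acyclic graphs: every graph with a cycle carries nonlinearly unstable stationary solutions, with horizontal pipes, $F=\theta|v|v$ and arbitrarily small Mach number. Four pipes which differ only in length are enough. Finally, we give a sufficient condition for stability on an arbitrary graph. For an isothermal gas and uniform $\theta$ it is
\begin{equation}\label{seven}
(\max\Ma)^7<\min\Ma ,
\end{equation}
and $7$ cannot be replaced by any larger exponent. So instability at low Mach number is possible, but it requires an almost stagnant pipe. We do not treat exactly stagnant pipes, nor junctions with continuous pressure, which may produce energy.

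We take the time differentiation in our nonlinear estimate from the method used by Guarguaglini \cite{G} for a semilinear chemotaxis model (see also \cite{GN}). In that method the equations are differentiated only in time, so that the node conditions are preserved, and friction controls the flux. The undamped unknown is then recovered from the flux and the total mass by travelling along the graph \cite[Proposition 4.1]{G}. Moreover, in \cite[Lemma 5.1]{G} integrating factors are matched from node to node on an acyclic graph. We use a similar factor as a weight in the energy, and this removes any smallness assumption on the stationary solution.

Around a cycle the factors cannot be matched. To absorb the mismatch we use the multiplier $\bar f|f|^{b-1}$, familiar from $L^p$-dissipativity \cite{CM}, with an exponent and a complex phase adapted to the eigenvalue. The same mismatch produces the unstable examples. For quasilinear hyperbolic problems linear stability need not imply nonlinear stability \cite{CN}, so we also prove a damping estimate of the kind used in \cite{MZ}. The passage from linear to nonlinear instability follows the scheme of \cite{GS}.

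Section 2 describes the problem and Section 3 deals with local solutions. Section 4 contains the a priori estimates, under conditions on a weight. In Section 5 we verify these conditions and construct stationary solutions with growing modes. The main theorems are proved in Section 6.

\section{Statement of the problem}

Let $\mathcal G$ be a finite connected graph, without loops or multiple arcs, with nodes $N_\nu$, $\nu\in\mathcal N$, and oriented arcs $I_i=(0,L_i)$, $i\in\M$. Let $\M^\nu$ index the arcs incident with $N_\nu$. We put $\delta_i^\nu=1$ if $I_i$ ends at $N_\nu$ and $\delta_i^\nu=-1$ if it starts there. We fix a possibly empty set $\D\subset\mathcal N$ of nodes of degree one.

A function on the network $\A$ is a family of functions on the arcs. The spaces $L^2(\A)$ and $H^s(\A)$ are Hilbert products over the arcs, $\int$ is the sum of the integrals over the arcs, and \emph{smooth} means smooth on each closed arc.

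On each arc we consider \eqref{is}, with a constant $A_i>0$, a smooth $z_i$ and a friction law $F_i$. The pressure is smooth and $p'>0$. The node conditions are
\begin{equation}\label{nodes}
\left\{\begin{array}{ll}
h_i(N_\nu,t)=h_j(N_\nu,t), & i,j\in\M^\nu,\ \nu\in\mathcal N,\\[1mm]
\sum_{i\in\M^\nu}\delta_i^\nu q_i(N_\nu,t)=W_\nu,\qquad & \nu\notin\D,\\[1mm]
h(N_\nu,t)=B_\nu, & \nu\in\D,
\end{array}\right.
\end{equation}
with given constant loads $W_\nu$ and enthalpies $B_\nu$.

A smooth stationary solution $(\hat\rho,\hat v)$ has $\hat q$ constant on each arc and $\hat h_x=-F$. We call it \emph{regular} if $F$ is smooth near its graph and, on each closed arc,
\[
\hat\rho>0,\qquad \Ma<1,\qquad k:=\partial_vF-\frac{\rho v}{c^2}\,\partial_\rho F>0 .
\]
We set $k_*=\min_\A k$. For $F=\theta|v|v\rho^{-j}$ with $\theta>0$ and $j\ge0$, which includes the laws of Darcy--Weisbach, Ch\'ezy and Manning, we have $k=\theta|v|\rho^{-j}(2+j\Ma^2)$. In this case regular means subsonic with $\hat q_i\neq0$ for all $i$.

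Fix a regular stationary solution. The density jumps at the nodes by amounts which depend on the fluxes, but the node conditions are linear in
\[
Y=(\eta,m)=(h-\hat h,\ q-\hat q).
\]
In the subsonic region $(h,q)$ are local coordinates, and
\begin{equation}\label{M}
M:=\frac{\partial(A\rho,v)}{\partial(h,q)}
=\frac1{c^2-v^2}\begin{pmatrix}A\rho&-v\\-v&c^2/(A\rho)\end{pmatrix}
\end{equation}
is symmetric and positive definite. Let $X=L^2(\A)^2$. Let $D$ be the space of those $Y\in H^1(\A)^2$ for which $\eta$ is continuous at the nodes, $\eta(N_\nu)=0$ for $\nu\in\D$, and $\sum_i\delta_i^\nu m_i(N_\nu)=0$ for $\nu\notin\D$. Problem \eqref{is}, \eqref{nodes} becomes
\begin{equation}\label{sys}
M(x,Y)Y_t+\J Y+\FF(x,Y)=0,\qquad Y(t)\in D,\qquad Y(0)=Y_0,
\end{equation}
where $\J Y=(m_x,\eta_x)$ and $\FF=(0,F(x,\rho,v)-F(x,\hat\rho,\hat v))$. By \eqref{M},
\[
M_0:=M(x,0)=\begin{pmatrix}\alpha&\gamma\\ \gamma&\beta\end{pmatrix},\qquad
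\gamma^2=\Ma^2\alpha\beta,\qquad
\FF=(0,\ d\eta+k\beta m)+O(|Y|^2),
\]
with $d=\gamma\,\partial_vF+\alpha\,\partial_\rho F/A$. If $F$ does not depend on $\rho$, then $d=k\gamma$.

A small datum $Y_0\in H^2(\A)^2$ is \emph{admissible} if
\begin{equation}\label{compat}
Y_0\in D,\qquad -M(x,Y_0)^{-1}\big(\J Y_0+\FF(x,Y_0)\big)\in D,
\end{equation}
and if, when $\D=\emptyset$, its mass $\int A\rho_0$ equals $\int A\hat\rho$. The mass is conserved when $\D=\emptyset$.

The stationary solution is \emph{exponentially stable} if there are $r,C,\vartheta>0$ such that each admissible datum with $\|Y_0\|_{H^2}\le r$ gives a global solution with
\[
\|Y(t)\|_{H^2}\le Ce^{-\vartheta t}\|Y_0\|_{H^2}.
\]
It is \emph{unstable} if there are $r>0$ and admissible data, arbitrarily small in $H^2$, whose solutions reach $\|Y(t)\|_2\ge r$ within their interval of existence in $H^2$.

A \emph{weight} is a smooth function $\vp>0$ on $\A$ which is continuous at the nodes. Its \emph{defect} is
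\[
a=d-\vp_x/\vp .
\]
We shall use the conditions
\begin{align}
&\text{some weight satisfies } a^2<k_*k\,\alpha\beta\text{ on every closed arc},\tag{S}\label{S}\\
&\text{some weight satisfies } a^2<k^2\alpha\beta\text{ on every closed arc}.\tag{H}\label{H}
\end{align}
Clearly \eqref{S} implies \eqref{H}. If $F$ does not depend on $\rho$, then \eqref{H} always holds, with $\vp=1$.

All the node terms will be handled by one identity. If $(\eta,m)\in D$, and $f$ is continuous at the nodes and vanishes at those of $\D$, then
\begin{equation}\label{green}
\sum_{i\in\M}\big[f_im_i\big]_0^{L_i}
=\sum_{\nu\in\mathcal N}f(N_\nu)\sum_{i\in\M^\nu}\delta_i^\nu m_i(N_\nu)=0 .
\end{equation}

\section{Local solutions}

We use the one-dimensional case of the existence theorem in \cite[Appendix A]{Sc}; see also \cite[Appendix B]{BC}. Consider on a bounded interval a system $A^0(x,U)U_t+A^1U_x=G(x,U)$ with smooth coefficients, where $A^0$ is symmetric positive definite and $A^1$ is symmetric invertible. At each end, with outer normal $\mathbf n$, let $U$ be required to lie in a fixed subspace which is maximal nonnegative for the form $\mathbf nA^1U\cdot U$. Then each $H^2$ datum satisfying the compatibility conditions of orders $0$ and $1$ gives a unique solution in $\bigcap_{j=0}^2C^j([0,T];H^{2-j})$. The time $T$ depends only on a bound for the $H^2$ norm of the datum and on a compact set of states containing its range.

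\begin{prop}\label{local}
There are $r_1,T>0$ such that, if $\|Y_0\|_{H^2}\le r_1$ and \eqref{compat} holds, problem \eqref{sys} has a unique solution
\[
Y\in\bigcap_{j=0}^2C^j\big([0,T];H^{2-j}(\A)^2\big).
\]
The solution can be continued as long as $\|Y(t)\|_{H^2}\le r_1$.
\end{prop}

\begin{proof}
Cut each arc at its midpoint and impose there the continuity of $Y$. Map each half affinely onto $[0,1]$, with the node at $0$, and multiply its equations by its length. We obtain one symmetric system on $[0,1]$, whose matrix $A^1$ is constant and has as many positive as negative eigenvalues. At each end the boundary conditions define a subspace of half the dimension, on which the boundary form vanishes, as in \eqref{green}. Such a subspace is maximal nonnegative, and the quoted theorem applies.
\end{proof}

The same count of dimensions shows that $\J$, with domain $D$, is skew-adjoint in $X$. Hence the linearized operator
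\[
\LL Y=-M_0^{-1}\big(\J Y+(0,\ d\eta+k\beta m)\big),\qquad Y\in D,
\]
is a bounded perturbation of an operator which is skew-adjoint for the norm $(\int M_0Y\cdot\bar Y)^{1/2}$. So it generates a group $e^{t\LL}$, and it has compact resolvent. Spaces are complexified in spectral arguments.

The linearized mass is
\[
\mu(Y)=\int(\alpha\eta+\gamma m)\quad\text{if }\D=\emptyset,\qquad \mu(Y)=0\quad\text{if }\D\ne\emptyset .
\]
By \eqref{green} we have $\mu(\LL Y)=0$, so $X_0=\ker\mu$ is invariant under the group.

\section{A priori estimates}

Let $s=\sigma+\ii\omega$, $Y\in D$ and $(g_1,g_2)=M_0(s-\LL)Y$, that is,
\begin{equation}\label{res}
s(\alpha\eta+\gamma m)+m_x=g_1,\qquad
s(\gamma\eta+\beta m)+\eta_x+d\eta+k\beta m=g_2 .
\end{equation}
For any weight $\chi$, \eqref{green} gives $\int(\chi\eta\bar m)_x=0$. Therefore
\begin{multline}\label{id}
\int\chi\big(\bar s\alpha|\eta|^2+(s+k)\beta|m|^2+2\sigma\gamma\eta\bar m\big)
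+\int(\chi d-\chi_x)\eta\bar m\\
=\int\chi(g_2\bar m+\eta\bar g_1).
\end{multline}

Suppose for a moment that some weight $\vp$ has zero defect. Then \eqref{id} with $s=0$ controls the flux: $\|m\|_2^2\le C\|\LL Y\|_2\|Y\|_2$. The function $\vp\eta$ has no jumps, and its derivative is bounded by $C(|m|+|\LL Y|)$. Integrating along paths, and fixing the constant by the mass or by a node of $\D$, we get
\[
\|\eta\|_\infty\le C\big(|\mu(Y)|+\|m\|_2+\|\LL Y\|_2\big).
\]
This is the argument of \cite[Proposition 4.1]{G}. We first show that its conclusion survives when the defect only satisfies \eqref{S}.

\begin{prop}\label{mass}
If \eqref{S} holds, then $\|Y\|_{H^1}\le C(|\mu(Y)|+\|\LL Y\|_2)$ for all $Y\in D$. In particular, $\LL$ is invertible on $X_0$.
\end{prop}

\begin{proof}
We have $\|Y\|_{H^1}\le C(\|\LL Y\|_2+\|Y\|_2)$. By compactness, it suffices to show that $\mu(Y)\ne0$ for every real $Y\ne0$ with $\LL Y=0$.

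For such a $Y$, each $m_i$ is constant. With $E_i(x)=\exp\int_0^xd$ we have $(E_i\eta_i)_x=-E_ik\beta m_i$. Thus $E_i\eta_i$ is monotone, and $m_i$ has the sign of $\eta_i(0)-E_i(L_i)\eta_i(L_i)$.

Sum the flux conditions over the nodes where $\eta>0$. Arcs joining two such nodes cancel, while each arc joining such a node to one where $\eta\le0$ gives a strictly negative term. Since $\mathcal G$ is connected, $\eta$ is positive at all nodes or at none. The same holds for $-\eta$. If $\eta$ vanishes at all nodes, then $Y=0$. So $\D=\emptyset$, and we may assume that $\eta>0$ at all nodes, hence everywhere.

Let $\vp$ be the weight in \eqref{S} and $y=m/\eta$. Since $(\log\vp\eta)_x=-a-k\beta y$, identity \eqref{green} with $f=\log(\vp\eta)$ gives $\int\eta(ay+k\beta y^2)=0$. Consequently
\[
\mu(Y)=\int\eta\Big(\alpha+\Big(\gamma+\frac a{k_*}\Big)y+\frac k{k_*}\beta y^2\Big).
\]
This is positive, because $|\gamma|+|a|/k_*<2\sqrt{\alpha\beta k/k_*}$.
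\end{proof}

The other eigenvalues will be excluded by an algebraic inequality.

\begin{lemma}\label{alg}
Let $s=\sigma+\ii\omega\ne0$ with $\sigma\ge0$, and set
\[
\Omega=(1+\sigma)(1+2\sigma)+2\omega^2,\qquad
b=1-\frac{1+2\sigma}\Omega\in(0,1),\qquad \xi=\frac\omega\Omega .
\]
Let $k\ge1$, and let $a,\gamma$ be real with $a^2<k$ and $\gamma^2<1$. For $y\in\mathbb C$ put
\[
Z=s+\big(ba+(1+b)\sigma\gamma\big)y+(\bar s+k)|y|^2-(1-b)\,y\re\big((s+k)y\big).
\]
Then $\re\big((1-\ii\xi)Z\big)>0$.
\end{lemma}

\begin{proof}
The definitions give
\begin{equation}\label{rel}
(1-b)\omega=(1+2\sigma)\xi,\qquad 2\xi\omega=b-(1-b)\sigma,\qquad \xi^2\le\xi\omega\le b/2 .
\end{equation}
Let $u=\operatorname{Im}y$ and $P=\re((1-\ii\xi)y)$, so that $\re y=P-\xi u$. Expanding,
\begin{align*}
\re\big((1-\ii\xi)Z\big)={}&\sigma+\xi\omega+\big(ba+(1+b)\sigma\gamma\big)P
+\big(b(\sigma+k)-\xi\omega\big)P^2\\
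&+\big((1-b)\omega+2\xi^2\omega-(1+b)(\sigma+k)\xi\big)Pu\\
&+(\sigma+k-\xi\omega)(1+\xi^2)u^2 .
\end{align*}
By \eqref{rel}, the constant term is $\frac b2+\frac{1+b}2\sigma$, and the coefficient of $P^2$ is $b(k-\frac12)+\frac{1+b}2\sigma$. The coefficient of $Pu$ is $-(1+b)(k-1)\xi$, and that of $u^2$ is at least $k-1$. Since $(1+b)|\xi Pu|\le u^2+\frac b2P^2$, we obtain
\[
\re\big((1-\ii\xi)Z\big)\ge\frac b2\,(1+2aP+kP^2)+\frac{(1+b)\sigma}2\,(1+2\gamma P+P^2)>0 .\qedhere
\]
\end{proof}

\begin{prop}\label{noeig}
If \eqref{S} holds, then $\LL$ has no eigenvalue $s\ne0$ with $\re s\ge0$.
\end{prop}

\begin{proof}
Suppose that $Y\ne0$ is an eigenfunction for such an $s$; it is smooth. Let $b,\xi$ be the numbers which Lemma \ref{alg} associates with $s/k_*$. With the weight in \eqref{S}, set
\[
f=\vp\eta,\qquad \Phi=m\bar f|f|^{b-1},
\]
and $\Phi=0$ where $f=0$. As $b>0$, $\Phi$ is continuous on each closed arc. By \eqref{green}, $\sum_i[\Phi_i]_0^{L_i}=0$.

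Where $\eta\ne0$, put $y=m/\eta$. From \eqref{res} with $g_1=g_2=0$ we get
\[
m_x=-s\eta(\alpha+\gamma y),\qquad f_x/f=-a-s\gamma-(s+k)\beta y .
\]
The logarithmic derivative of $\bar f|f|^{b-1}$ is $\overline{f_x/f}-(1-b)\re(f_x/f)$. Hence
\begin{multline*}
\Phi_x=-\frac{|f|^{1+b}}\vp\Big(s\alpha+\big(ba+(1+b)\sigma\gamma\big)y\\
+(\bar s+k)\beta|y|^2-(1-b)\beta\,y\re\big((s+k)y\big)\Big).
\end{multline*}
The bracket equals $k_*\alpha Z$, where $Z$ is as in Lemma \ref{alg} with $s,k,a,\gamma,y$ replaced by
\[
\frac s{k_*},\qquad\frac k{k_*},\qquad\frac a{k_*\sqrt{\alpha\beta}},\qquad
\frac\gamma{\sqrt{\alpha\beta}},\qquad y\sqrt{\frac\beta\alpha}.
\]
The hypotheses of the lemma follow from \eqref{S} and $\Ma<1$. Thus $\re((1-\ii\xi)\Phi_x)<0$ wherever $\eta\ne0$.

On an arc where $Y\not\equiv0$, the vector $Y$ never vanishes. There the zeros of $\eta$ are isolated, since $\eta_x=-(s+k)\beta m\ne0$ at each of them. So $\re((1-\ii\xi)\Phi)$ is strictly decreasing on such arcs, and it is zero on the others. This contradicts $\sum_i[\Phi_i]_0^{L_i}=0$.
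\end{proof}

For high frequencies the weaker condition \eqref{H} is enough.

\begin{lemma}\label{coer}
If \eqref{H} holds, there are weights $\vp,\psi$ and $c_1>0$ such that, $a$ being the defect of $\vp$,
\[
Q(Y):=k\beta|m|^2+a\re(\eta\bar m)+\psi\big(\alpha|\eta|^2-\beta|m|^2\big)\ge c_1|Y|^2
\]
at every point of $\A$ and for all $Y\in\mathbb C^2$.
\end{lemma}

\begin{proof}
Let $\vp_0$, with defect $a_0$, be given by \eqref{H}. On each arc take a compactly supported cutoff $0\le\chi\le1$. Set $a=\chi\,(a_0+\text{const})$, with the constant chosen so that $a$ and $a_0$ have the same integral on the arc. If $\chi$ is close to $1$ in $L^1$, the constant is small and $a^2<k^2\alpha\beta$. The function $\vp=\vp_0\exp\int_0^x(a_0-a)$ equals $\vp_0$ at the nodes, so it is a weight, and its defect is $a$.

Choose a smooth $\psi$ with $k_*/2\le\psi\le k/2$, equal to $k/2$ on the support of $a$ and to $k_*/2$ near the nodes. Then $a^2<4\psi(k-\psi)\alpha\beta$ everywhere, which gives the claim.
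\end{proof}

\begin{prop}\label{semi}
Let \eqref{H} hold. Then $\LL$ has finitely many eigenvalues with $\re s\ge0$. Let $X'$ be $X$ or $X_0$, and let $\sigma_1\ge0$. If $\LL|_{X'}$ has no eigenvalue with $\re s\ge\sigma_1$, then for some $\vartheta>0$
\[
\|e^{t\LL}Y\|_2\le Ce^{(\sigma_1-2\vartheta)t}\|Y\|_2,\qquad Y\in X',\ t\ge0 .
\]
\end{prop}

\begin{proof}
Let $\sigma\ge0$, and let $\vp,\psi$ be as in Lemma \ref{coer}. The real part of \eqref{id} with $\chi=\vp$, and its imaginary part with $\chi=\vp\psi$, give
\begin{gather*}
\sigma\int\vp M_0Y\cdot\bar Y+\int\vp\big(k\beta|m|^2+a\re(\eta\bar m)\big)\le C\|g\|_2\|Y\|_2,\\
|\omega|\,\Big|\int\vp\psi\big(\alpha|\eta|^2-\beta|m|^2\big)\Big|
\le C(1+\sigma)\|Y\|_2^2+C\|g\|_2\|Y\|_2 .
\end{gather*}
By Lemma \ref{coer}, for $|\omega|\ge1$,
\[
(1+\sigma)\|Y\|_2^2\le\frac{C(1+\sigma)}{|\omega|}\|Y\|_2^2+C\|g\|_2\|Y\|_2 .
\]
Hence $\|Y\|_2\le C\|(s-\LL)Y\|_2$ for large $|\omega|$, uniformly in $\sigma\ge0$. The same bound holds for large $\sigma$, since $\LL$ is a generator. As the resolvent is compact, the first claim follows.

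Under the second hypothesis, the resolvent of $\LL|_{X'}$ is therefore bounded on $\{\re s\ge\sigma_1\}$. In a Hilbert space this implies that the growth bound is less than $\sigma_1$, by the Gearhart--Pr\"uss theorem \cite{Pr}.
\end{proof}

We now turn to the nonlinear problem, and introduce the functional
\[
F_T^\sigma(Y)=\sup_{0\le t\le T}e^{-\sigma t}\|Y(t)\|_{H^2}.
\]

\begin{prop}\label{damp}
Let \eqref{H} hold. There are $r_0\in(0,r_1)$ and $\vartheta_0>0$ with the following property. If $Y$ solves \eqref{sys} on $[0,T]$ with $\|Y(t)\|_{H^2}\le r_0$, then for each $\sigma>-\vartheta_0$
\[
F_T^\sigma(Y)\le C_\sigma\Big(\|Y_0\|_{H^2}+\sup_{0\le t\le T}e^{-\sigma t}\|Y(t)\|_2\Big),
\]
where $C_\sigma$ does not depend on $T$ or $Y$.
\end{prop}

\begin{proof}
Write $R=\|Y(t)\|_{H^2}$. The function $U=Y_t$ belongs to $C([0,T];D)\cap C^1([0,T];X)$ and solves
\begin{equation}\label{Ut}
MU_t+\J U=G:=-M_tU-\FF_t ,
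\end{equation}
where $M_t,\FF_t$ are total time derivatives. By \eqref{sys} and the embedding $H^1\subset L^\infty$,
\[
\|Y_t\|_{H^1}+\|Y_{tt}\|_2\le CR,\qquad \|Y_t\|_2+\|G\|_2\le C\|Y\|_{H^1}.
\]
We can express $Y_{tx}$ by \eqref{Ut}, and then $Y_{xx}$ by \eqref{sys}. This gives $R\le C(\|Y_{tt}\|_2+\|Y\|_{H^1})$. Since $\|Y\|_{H^1}^2\le CR\|Y\|_2$, it follows that
\begin{equation}\label{ell}
R\le C\big(\|Y_{tt}\|_2+\|Y\|_2\big).
\end{equation}
Moreover $G\in C^1([0,T];X)$, and $\|G_t+(0,\ d\eta_{tt}+k\beta m_{tt})\|_2\le CR^2$.

Let $\vp,\psi$ be as in Lemma \ref{coer}, and let $\Delta$ be the difference quotient in time with step $\tau$. Then
\[
M(\Delta U)_t+\J\Delta U=\Delta G-(\Delta M)\,U_t(t+\tau).
\]
We multiply by $\vp\Delta U$ and use $\int\vp\,\J V\cdot V=-\int\vp_xV_1V_2$, which holds for real $V\in D$ by \eqref{green}. After integrating in time we can let $\tau\to0$. The result is
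\begin{align*}
\frac d{dt}\,\frac12\int\vp MY_{tt}\cdot Y_{tt}
&=\int\vp_x\eta_{tt}m_{tt}+\int\vp\Big(G_t-\frac12M_tY_{tt}\Big)\cdot Y_{tt}\\
&=-\int\vp\big(k\beta m_{tt}^2+a\eta_{tt}m_{tt}\big)+O(R^3).
\end{align*}
Difference quotients and \eqref{green} also give
\begin{align*}
\frac d{dt}\int\vp\psi\,\eta_tm_{tx}
&=\int\big(\vp\psi\,\eta_{tt}m_{tx}-(\vp\psi\eta_t)_xm_{tt}\big)\\
&=-\int\vp\psi\big(\alpha\eta_{tt}^2-\beta m_{tt}^2\big)+O\big(R\|Y\|_{H^1}+R^3\big),
\end{align*}
where \eqref{Ut} was used to replace $m_{tx}$ and $\eta_{tx}$. Therefore
\[
\mathcal E=\frac12\int\vp MY_{tt}\cdot Y_{tt}+\int\vp\psi\,\eta_tm_{tx}
\]
satisfies $\mathcal E'=-\int\vp\,Q(Y_{tt})+O(R\|Y\|_{H^1}+R^3)$. For small $r_0$, Lemma \ref{coer}, \eqref{ell} and interpolation yield $c_2>0$ such that
\[
\mathcal E'\le-c_2R^2+C\|Y\|_2^2,\qquad c_2R^2-C\|Y\|_2^2\le\mathcal E\le CR^2 .
\]
So $\mathcal E'\le-2\vartheta_0\mathcal E+C\|Y\|_2^2$ for some $\vartheta_0>0$, and Gronwall's lemma gives the claim.
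\end{proof}

\section{Stationary solutions on acyclic and cyclic networks}

By the \emph{standard model} we mean
\[
p=\rho^n/n\quad(n\ge1),\qquad \Pi(1)=0,\qquad z=0,\qquad F_i=\theta_i|v|v,
\]
with constants $\theta_i>0$. Any polytropic law has this form in suitable units. We set $\Gamma=(n+1)/2$ and $c_0^2=1+(n-1)h$, so that
\begin{equation}\label{c0}
c^2=c_0^2-\tfrac{n-1}2v^2,\qquad c^2-v^2=c_0^2-\Gamma v^2,\qquad k=2\theta|v|,\qquad d=k\gamma .
\end{equation}

\begin{prop}\label{weights}
A regular stationary solution satisfies \eqref{S} in each of the following cases, where maxima and minima are taken over $\A$.
\begin{enumerate}
\item[(i)] The graph is acyclic.
\item[(ii)] $F$ does not depend on $\rho$, and $\max(k\,\Ma^2)<\min k$.
\item[(iii)] The model is standard, with arbitrary slopes allowed if $n=1$, and
\begin{equation}\label{crit}
\Gamma^2\max\big(\theta|\hat v|\,\Ma^6\big)<\min\big(\theta|\hat v|\big).
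\end{equation}
\end{enumerate}
\end{prop}

\begin{proof}
(i) Take $\vp_i=C_i\exp\int_0^xd$. Fix $\vp=1$ at one node, and determine the constants $C_i>0$ by continuity, moving away from it. No node is reached twice. So $\vp$ is a weight, and $a=0$.

(ii) Take $\vp=1$. Then $a^2=k^2\Ma^2\alpha\beta$.

(iii) Take $\vp=\exp\int_0^{\hat h}2\,(1+(n-1)h)^{-1}dh$. This is a weight, because $\hat h$ is continuous at the nodes. From $\hat h_x=-k\hat v/2$ and \eqref{c0},
\[
a=-\frac{k\hat v}{c^2-\hat v^2}+\frac{k\hat v}{c_0^2}=k\gamma\,\frac{\Gamma\hat v^2}{c_0^2}.
\]
Since $c\le c_0$, we get $a^2\le\Gamma^2\Ma^6k^2\alpha\beta$, and \eqref{crit} gives \eqref{S}. If $n=1$, then $c=c_0=1$ and the computation holds for any $z$.
\end{proof}

We now show that cycles do produce growing modes. A short cycle carrying three suitable velocities feeds energy into oscillations of the enthalpy, and the remaining pipes act as a weakly damped resonator.

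\begin{theo}\label{growing}
Consider the standard model, with a given coefficient $\theta>0$ common to all arcs. Let $\mathcal G$ contain a cycle, and let $\D$ be given. There are lengths, cross sections, data and regular stationary solutions, with $\max\Ma$ arbitrarily small, for which $\LL$ has an eigenvalue with positive real part. Moreover:
\begin{enumerate}
\item[(i)] if $\mathcal G$ is not a single cycle, they can be chosen with $\min\Ma\ge c_3(\max\Ma)^7$, where $c_3>0$ depends only on $\mathcal G$, $\D$ and $n$;
\item[(ii)] if $\mathcal G$ is a triangle with one pendant arc and $\D=\emptyset$, they can be chosen with equal cross sections.
\end{enumerate}
\end{theo}

\begin{proof}
We use two small parameters $\ep,\lambda>0$. A common dilation of $x$ and $t$ changes $\theta$ at will and does not affect $\rho,v$. So we may take $\theta=1/\ep$.

\emph{Step 1: stationary solutions.} On an arc with cross section $A$, prescribe small end values $h^0\ne h^1$ of $\hat h$, and a small \emph{nominal velocity} $u$ with the sign of $h^0-h^1$. Let $\hat q$ be the flux of the state $h=0$, $v=u$, and let $V(h)$ be the subsonic velocity with this flux. By \eqref{M}, $V(h)=u(1+O(h))$. The equation $\hat h_x=-\theta|V|V$ then has a solution with the given end values, provided the length is
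\begin{equation}\label{len}
L=\int_{h^1}^{h^0}\frac{dh}{\theta|V|V}=\frac{h^0-h^1}{\theta|u|u}\,\big(1+O(|h^0|+|h^1|)\big).
\end{equation}
Hence node enthalpies, nominal velocities and cross sections define a regular stationary solution. The lengths are given by \eqref{len}, and $W_\nu,B_\nu$ are read from \eqref{nodes}.

Let the cycle consist of $I_1,\dots,I_K$, $K\ge3$, where $I_i$ goes from $N_i$ to $N_{i+1}$ and indices are taken modulo $K$. Put
\[
(w_1,\ell_1)=(1,3),\qquad(w_2,\ell_2)=(-2,3),\qquad(w_i,\ell_i)=\Big(3,\frac1{K-2}\Big)\quad(3\le i\le K),
\]
and write $\av f=\sum_i\ell_if_i$. Then
\begin{equation}\label{sums}
\av1=7,\quad\av{|w|}=12,\quad\av w=\av{|w|w}=0,\quad\av{w^3}=6,\quad\av{|w|w^3}=36 .
\end{equation}
We set $\hat h(N_\nu)=\ep\lambda g_\nu$, with $g_1=0$ and $g_{i+1}=g_i-\ell_i|w_i|w_i$ on the cycle. This is consistent by \eqref{sums}, and $g_1,\dots,g_K$ are distinct. The arc $I_i$ gets cross section $1$ and nominal velocity $\ep w_i$. By \eqref{len}, $L_i=\lambda\ell_i+O(\lambda^2)$.

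\emph{Step 2: reduction of the eigenvalue problem.} Below, $s$ ranges in a small fixed disc centred on the imaginary axis. All remainders are holomorphic in $s$, and in Steps 2 and 3 they are uniform in $\ep$. The eigenvalue equations are
\begin{equation}\label{ode}
Y_x=-\mathsf BY,\qquad
\mathsf B=\begin{pmatrix}(s+k)\gamma&(s+k)\beta\\ s\alpha&s\gamma\end{pmatrix}.
\end{equation}
On $I_i$, $i\le K$, the coefficients differ by $O(\lambda)$ from their values at $h=0$, $v=\ep w_i$. These values are
\[
k_i=2|w_i|,\qquad\gamma_i=-\frac{\ep w_i}{1-\Gamma\ep^2w_i^2},\qquad\alpha_i,\beta_i=1+O(\ep^2),
\]
and they define a matrix $\mathsf B_i$.

Let $Z_i=Y_i(0)$, and let $j_i$ be the flux perturbation leaving $N_i$ through the arcs outside the cycle. The equations and node conditions on the cycle amount to
\begin{equation}\label{transfer}
Z_{i+1}=\big(I-\lambda\ell_i\mathsf B_i+O(\lambda^2)\big)Z_i-(0,j_{i+1}),\qquad i=1,\dots,K .
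\end{equation}
In Steps 3 and 4 the $j_i$ are linear functions of $\eta(N_1),\dots,\eta(N_K)$, holomorphic in $s$, and the coefficients of $j_2,\dots,j_K$ are $O(\lambda)$. The first $K-1$ equations then determine $Z_i=(I+O(\lambda))Z_1$. The last one can be replaced by the sum of all of them:
\[
\lambda\big(\av{\mathsf B}+O(\lambda)\big)Z_1+\Big(0,\sum_ij_i\Big)=0 .
\]
The first row determines $m_1(0)$ in terms of $\eta(N_1)$, which we normalize to $1$. So $s$ is an eigenvalue if
\begin{equation}\label{char}
\sum_ij_i+\lambda\YY_c(s)+O(\lambda^2)=0,\qquad
\YY_c(s)=s\av\alpha-s\av\gamma\,\frac{s\av\gamma+\av{k\gamma}}{s\av\beta+\av{k\beta}} .
\end{equation}
By \eqref{sums},
\begin{gather*}
\av\alpha,\av\beta=7+O(\ep^2),\qquad\av{k\beta}=24+O(\ep^2),\\
\av\gamma=-6\Gamma\ep^3+O(\ep^5),\qquad\av{k\gamma}=-72\Gamma\ep^3+O(\ep^5).
\end{gather*}
Thus
\begin{equation}\label{Yc}
\YY_c(s)=s\av\alpha-\ep^6\mathcal T(s)+O(\ep^8),\qquad \mathcal T(s)=36\Gamma^2\,\frac{s(s+12)}{7s+24}.
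\end{equation}
The instability comes from the sign of
\begin{equation}\label{gain}
\re\mathcal T(\ii\omega)=\frac{2160\,\Gamma^2\omega^2}{576+49\omega^2}>0,\qquad\omega\ne0 .
\end{equation}

\emph{Step 3: proof of (i).} Extend $g_\nu$ to all nodes, with distinct values. Orient each arc outside the cycle towards the smaller value, and let $\Delta g>0$ be the drop along it. Give it nominal velocity $\ep\sqrt{\lambda\Delta g}$ and cross section $S\lambda$, where $S>0$ is of order one and will be fixed below. Its length is $1+O(\lambda)$, and $k=O(\sqrt\lambda)$ on it. With $m=S\lambda\tilde m$, system \eqref{ode} on these arcs is an $O(\sqrt\lambda)$ perturbation of
\begin{equation}\label{limit}
\eta_x=-s\tilde m,\qquad\tilde m_x=-s\eta,\qquad 0<x<1 .
\end{equation}

Consider \eqref{limit} on the arcs outside the cycle, with $\eta$ prescribed at $N_1,\dots,N_K$ and the conditions of $D$ at the other nodes. This is a square linear system for the initial values. Its matrix is entire in $s$, $2\pi\ii$-periodic, and real for real $s$. Since
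\begin{equation}\label{pass}
\re(\bar\eta\tilde m)_x=-\re s\,\big(|\eta|^2+|\tilde m|^2\big),
\end{equation}
the matrix is invertible for $\re s\neq0$, and hence outside a discrete subset of $\ii\mathbb R$.

Let $\YY_0(s)$ be the total flux $\tilde m$ leaving the cycle when $\eta=1$ at $N_1,\dots,N_K$. Integrating \eqref{pass} gives
\[
\re\YY_0(s)=\re s\,\big(\|\eta\|_2^2+\|\tilde m\|_2^2\big).
\]
The last factor is positive, because some arc outside the cycle meets it. Hence $\YY_0(\ii\omega)=\ii\zeta(\omega)$ with $\zeta$ real, and $\zeta'(\omega)=\YY_0'(\ii\omega)>0$. The function $\zeta$ is odd, $2\pi$-periodic and not identically zero. So we can fix a nonsingular point $\omega_0>0$ with $\zeta(\omega_0)<0$.

For $s$ near $\ii\omega_0$ and small $\lambda$, the perturbed problem outside the cycle is also uniquely solvable. So Step 2 applies, with $\sum_ij_i=S\lambda(\YY_0(s)+O(\sqrt\lambda))$, and \eqref{char} becomes
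\[
S\YY_0(s)+s\av\alpha-\ep^6\mathcal T(s)+O(\ep^8+\sqrt\lambda)=0 .
\]
We choose
\[
S=-\frac{\omega_0\av\alpha}{\zeta(\omega_0)},\qquad\lambda=\kappa^2\ep^{12},\qquad s=\ii\omega_0+\ep^6y,
\]
where $\kappa\in(0,1)$. With $S_0=-7\omega_0/\zeta(\omega_0)>0$, the equation reads, for bounded $y$,
\[
\big(7+S_0\zeta'(\omega_0)\big)y-\mathcal T(\ii\omega_0)+O(\ep^2+\kappa)=0 .
\]
Fix $\kappa$ small. By \eqref{gain} and Rouch\'e's theorem, for all small $\ep$ there is a root with $\re y>0$. Finally $\max\Ma=3\ep(1+o(1))$, while the nominal velocities outside the cycle are $\kappa\ep^7\sqrt{\Delta g}$. This proves (i).

\emph{Step 4: proof of (ii).} Let $K=3$. By \eqref{Yc} and \eqref{gain}, we can fix an arbitrarily small $\ep$ with $\re\YY_c(\ii\pi)<0$. Let the pendant arc start at $N_1$ and have cross section $1$, length $1$ and nominal velocity $\lambda^2$; this determines $\hat h$ at its other end. There $m=0$, so near $s=\ii\pi$ we have $j_1=(\tanh s+O(\lambda^2))\eta(N_1)$, while $j_2=j_3=0$. Equation \eqref{char} is
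\[
\tanh s+\lambda\YY_c(s)+O(\lambda^2)=0 .
\]
It has a root $s=\ii\pi-\lambda\YY_c(\ii\pi)+O(\lambda^2)$, whose real part is positive for small $\lambda$.

\emph{Step 5: the graph is a single cycle.} Now $I_K$ serves as the resonator. We build $I_1,\dots,I_{K-1}$ as in Step 1, but with
\[
(w_1,\ell_1)=(1,4),\qquad(w_i,\ell_i)=\Big(-2,\frac1{K-2}\Big)\quad(2\le i\le K-1),
\]
and $\av\cdot$ is the sum over these arcs. Then $\av{|w|w}=0$ and
\[
\av\gamma=-2\ep+O(\ep^3),\qquad\av{k\gamma}=24\Gamma\ep^3+O(\ep^5).
\]
Fix a small $\ep$, so that $\av\gamma\av{k\gamma}<0$. Replace the value $\hat h(N_K)=0$ by $\theta\lambda^4$, and give $I_K$ nominal velocity $\lambda^2$ and cross section $A$. Then $L_K=1+O(\lambda^4)$, and $L_{K-1}$ changes by $O(\lambda^4)$.

For $s=s_0+\lambda y$, with $s_0=2\pi\ii$ and $y$ bounded, the transfer matrix of \eqref{ode} around the cycle is
\[
I-\lambda\left(\av{\mathsf B(s_0)}+y\begin{pmatrix}0&1/A\\A&0\end{pmatrix}\right)+O(\lambda^2).
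\]
The number $s$ is an eigenvalue of $\LL$ when this matrix has the eigenvalue $1$. In terms of $\tilde y=s_0\av\alpha+Ay$, the condition is
\[
\tilde y\Big(\tilde y-s_0\av\alpha+A^2\big(s_0\av\beta+\av{k\beta}\big)\Big)
=A^2s_0\av\gamma\big(s_0\av\gamma+\av{k\gamma}\big)+O(\lambda).
\]
For $\lambda=0$ and small $A$ there is a simple root with
\[
A\re y=\re\tilde y=-A^2\,\frac{\av\gamma\av{k\gamma}}{\av\alpha}+O(A^4)>0 .
\]
We fix such an $A$. By Rouch\'e's theorem the root persists for small $\lambda$.
\end{proof}

\section{Global solutions and instability}

We now combine the linear estimates of Section 4 with Proposition \ref{damp}. A small solution of \eqref{sys} satisfies $Y_t=\LL Y+\mathcal R$ with $\|\mathcal R\|_2\le C\|Y\|_{H^2}^2$. Since $Y(t)\in D$,
\begin{equation}\label{duh}
Y(t)=e^{t\LL}Y_0+\int_0^te^{(t-\tau)\LL}\mathcal R(\tau)\,d\tau .
\end{equation}

\begin{theo}\label{stab}
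A regular stationary solution satisfying \eqref{S} is exponentially stable.
\end{theo}

\begin{proof}
By Propositions \ref{mass}, \ref{noeig} and \ref{semi}, $\|e^{t\LL}\|\le Ce^{-2\vartheta t}$ on $X_0$. We may take $\vartheta<\vartheta_0$.

If $\D\ne\emptyset$, set $Y^*=0$. Otherwise take $Z\in D$ with $\mu(Z)=1$ and, using Proposition \ref{mass}, set $Y^*=Z-(\LL|_{X_0})^{-1}\LL Z$; then $\LL Y^*=0$ and $\mu(Y^*)=1$. In both cases $Y\mapsto Y-\mu(Y)Y^*$ is a projection onto $X_0$ which commutes with $e^{t\LL}$. For admissible data, conservation of mass and Taylor's formula give $|\mu(Y(t))|\le C\|Y(t)\|_2^2$.

Suppose that $\|Y\|_{H^2}\le r_0$ on $[0,T]$, and write $F_T=F_T^{-\vartheta}(Y)$. Projecting \eqref{duh}, we find
\[
\|Y(t)\|_2\le Ce^{-2\vartheta t}\big(\|Y_0\|_2+(1+t)F_T^2\big),\qquad t\le T .
\]
Proposition \ref{damp} then gives $F_T\le C_0(\|Y_0\|_{H^2}+F_T^2)$, with $C_0\ge1$ independent of $T$. The function $T\mapsto F_T$ is continuous. Hence, for small data, $F_T\le2C_0\|Y_0\|_{H^2}<r_0$ on the whole interval of existence. By Proposition \ref{local} the solution is global, and the bound on $F_T$ is the required decay.
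\end{proof}

\begin{theo}\label{unstab}
If \eqref{H} holds and $\LL$ has an eigenvalue with positive real part, then the stationary solution is unstable.
\end{theo}

\begin{proof}
By Proposition \ref{semi} there is an eigenvalue $s$ with maximal real part $\sigma>0$, and $\|e^{t\LL}\|\le Ce^{3\sigma t/2}$ on $X$. Let $Z$ be the real part of an eigenfunction, which we choose real if $s$ is real. If $s$ is not real, the real and imaginary parts of the eigenfunction are linearly independent. In both cases $\|e^{t\LL}Z\|_2\ge c_4e^{\sigma t}$ with $c_4>0$. Moreover $Z$ is smooth, $Z$ and $\LL Z$ belong to $D$, and $\mu(Z)=0$.

For small $\kappa>0$ we construct an admissible datum $Y_0=\kappa Z+Z_\kappa$ with $\|Z_\kappa\|_{H^2}\le C\kappa^2$. At the ends of each arc we require
\[
Z_\kappa=0,\qquad\J Z_\kappa=-\kappa M(x,\kappa Z)\LL Z-\kappa\J Z-\FF(x,\kappa Z).
\]
The right-hand side is $O(\kappa^2)$, so cubic polynomials of size $O(\kappa^2)$ will do. The two functions in \eqref{compat} then have the traces of $\kappa Z$ and $\kappa\LL Z$, so they lie in $D$. If $\D=\emptyset$, the error in the mass is $O(\kappa^2)$. We remove it by adding an $O(\kappa^2)$ multiple of a fixed smooth function, supported inside an arc, on which $\mu$ does not vanish.

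As long as $\|Y\|_{H^2}\le r_0$ on $[0,T]$, \eqref{duh} gives
\[
\|Y(t)-\kappa e^{t\LL}Z\|_2\le Ce^{2\sigma t}\big(\kappa^2+F_T^\sigma(Y)^2\big),\qquad t\le T .
\]
If moreover $\kappa e^{\sigma T}\le1$, Proposition \ref{damp} yields $F_T^\sigma\le C_0(\kappa+e^{\sigma T}(F_T^\sigma)^2)$, and we may assume $F_0^\sigma\le C_0\kappa$.

Fix a small $r>0$, independent of $\kappa$, and define $T_\kappa$ by $\kappa e^{\sigma T_\kappa}=r$. By continuity and Proposition \ref{local}, the solution exists on $[0,T_\kappa]$, with $F_{T_\kappa}^\sigma\le2C_0\kappa$ and $\|Y\|_{H^2}\le2C_0r<r_0$. Therefore
\[
\|Y(T_\kappa)\|_2\ge c_4r-Cr^2\ge c_4r/2
\]
for all small $\kappa$.
\end{proof}

Condition \eqref{H} always holds for the standard model. So Proposition \ref{weights} and Theorems \ref{growing}, \ref{stab} and \ref{unstab} give our main result.

\begin{theo}\label{main}
Consider problem \eqref{is}, \eqref{nodes}.
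\begin{enumerate}
\item[(a)] On an acyclic network, every regular stationary solution is exponentially stable.
\item[(b)] On any network, a regular stationary solution is exponentially stable under condition (ii) or (iii) of Proposition \ref{weights}. In particular, for an isothermal gas with $F=\theta|v|v$ and uniform $\theta$, it is exponentially stable if $(\max\Ma)^7<\min\Ma$.
\item[(c)] For the standard model with uniform $\theta$, every graph containing a cycle carries, for suitable lengths, cross sections and data, unstable regular stationary solutions with arbitrarily small Mach number. If the graph is not a single cycle, they can be chosen with $\min\Ma\ge c_3(\max\Ma)^7$.
\end{enumerate}
\end{theo}

Thus the regular stationary solutions on a graph are stable for all choices of the pipes and of the data if and only if the graph is acyclic. Moreover, by (c), no condition $C(\max\Ma)^{j}<\min\Ma$ with $j>7$ can replace \eqref{seven}.

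\end{document}
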